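\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{titlesec}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\titleformat{\section}{\normalsize\bfseries\centering}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalfont\centering}{\thesubsection.}{0.5em}{\itshape}
\titleformat{name=\section,numberless}{\normalsize\centering\scshape}{}{0em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{axiom}{Axiom}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\pstar}{\textup{*}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}

\title{When Does Reservation of Judgment Force a Dictatorship?}
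\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The Pareto{\pstar} principle forbids society to endorse a comparison that no individual endorses. Kurata and Nakamura (2025) showed that, for Bewley preferences with linearly independent tastes, it forces a dictatorship in tastes unless the individuals who count share a single prior. We drop linear independence and determine exactly how far the impossibility extends. Suppose that tastes are pairwise nonproportional. Then dictatorship is forced for all belief sets of dimension at least $k-1$ if and only if, for each $r\geq 2$, no $r$-dimensional subspace contains more than $k(r-1)$ tastes. Beyond this bound, some belief profiles admit a nondictatorial social preference satisfying both Pareto and Pareto{\pstar}. Our theorems also cover repeated and opposite tastes, identify the attainable social tastes, and characterize the belief profiles that force dictatorship whatever the tastes.
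\end{abstract}

\section{Introduction}

Many public decisions are taken without reliable probabilities. The people affected may each entertain several priors, and may decline to rank two policies when those priors point in different directions \citep{bewley2002}. They also differ in how they value the consequences. Can society form a preference of the same kind that takes their reservations seriously and still gives weight to more than one person's tastes?

\citet{kn2025} posed this question in the model of \citet{danan2016}. They proposed \textbf{\textit{the Pareto{\pstar} principle}}:
\begin{quote}
\centering
When no individual is prepared to rank X at least as high as Y,\\
society should not do so either.
\end{quote}
Their first theorem gives a negative answer. Either society adopts the tastes of one individual, or everyone who receives positive weight holds one and the same prior. The theorem assumes \textit{c-diversity}, that is, linear independence of the individual utility functions. This assumption is common in the literature, but it is restrictive. It fails as soon as two individuals have the same tastes. When outcomes are lotteries over $\ell$ prizes, it fails in every society with $\ell$ or more members.

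This paper studies Pareto{\pstar} without c-diversity. Our first theorem characterizes the principle on all profiles and identifies a coalition outside which nobody matters. The other three describe the boundary between possibility and impossibility.

The second theorem takes the tastes of all agents as given, together with a lower bound on the dimension of individual belief sets and an upper bound on that of the social one. It gives a necessary and sufficient counting condition for Pareto{\pstar} to be satisfiable. From it we derive our central result, the third theorem: \textbf{when belief sets have dimension at least $k-1$, the exact condition on tastes that forces dictatorship is what we call $k$-diversity.} For pairwise nonproportional tastes, it allows $k(r-1)$ individuals in a subspace of dimension $r\geq2$, where c-diversity allows $r$. With ten states, five prizes, and full-dimensional belief sets, c-diversity covers at most four individuals. For tastes in general position, we show that dictatorship is forced for up to thirty. With thirty-one it can be avoided, and with forty society can even have a complete preference.

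The fourth theorem exchanges the roles of tastes and beliefs, and characterizes the belief profiles that force dictatorship for all tastes. It implies that \textbf{under a common nonsingleton belief set, the impossibility requires no assumption on tastes at all.}

The difficulty of Paretian aggregation under uncertainty goes back to \citet{hz1979}, \citet{sks1989}, and \citet{mongin1995,mongin1998}. \citet{danan2016} and \citet{nakamura2025} studied it for incomplete preferences, using c-diversity in their theorems on the unrestricted Pareto principle. Besides \citet{kn2025}, the closest work is \citet{kn2026}. For expected multi-utility preferences with an agreed strict ranking of two outcomes, they showed that Pareto{\pstar} holds exactly when every combination of individual utility functions has a weighted sum in the social set, up to a constant. Our Lemma \ref{lem:sep} is the counterpart of that result, without the agreement assumption, and we regard it as a starting point. Our contribution is to determine when such weighted sums can again be the product of one prior and one fixed taste.\footnote{The tools come from combinatorics. We use the base packing theorem of \citet{edmonds1965}. Choosing generic points in subspaces is a device of \citet{lovasz1977}. Representing unions of matroids by generic tensor products, and perturbing a strictly positive linear dependence, are familiar from the rigidity of frameworks \citep{whiteley1988,rw1981}.}

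Section \ref{sec:example} gives an example, Section \ref{sec:model} sets up the model, and Section \ref{sec:main} states the four theorems. Section \ref{sec:dis} examines whether they can be simplified or extended. Proofs are in the Appendix.

\section{Illustrative Example}\label{sec:example}

There are two states, so a prior is a number in $[0,1]$. A committee has three members. Member 1 has utility function $u$, and members 2 and 3 have a utility function $u'$ that is linearly independent of $u$. Their belief sets are
\[
P_1=[0.4,0.6],\qquad P_2=[0.1,0.2],\qquad P_3=[0.8,0.9].
\]
Everyone perceives ambiguity, and no two members share a prior. Let the committee use the utility function $u+u'$ and the belief set $[0.4,0.6]$.

Suppose that no member weakly prefers policy $f$ to policy $g$. Then each member $i$ has a prior $p_i\in P_i$ under which $g$ is strictly better. The expected gain in $u'$ from choosing $g$ is affine in the prior and is positive at $p_2$ and $p_3$. It is therefore positive at $p_1$, which lies between them. Under $p_1$, both $u$ and $u'$ favor $g$, so the committee does not weakly prefer $f$. Thus Pareto{\pstar} holds. The same interpolation shows that Pareto holds.

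The committee has reached a true compromise, so the theorem of \citet{kn2025} does not extend to all taste profiles. Two features of the example matter. First, there are enough members: without member 3, c-diversity would hold and the compromise would be impossible. Second, the members disagree about beliefs: if all three held $[0.4,0.6]$, Corollary \ref{cor:common} below would force the committee to adopt $u$ or $u'$. Theorems \ref{thm:dict} and \ref{thm:belief} make these two requirements exact.

\section{Model}\label{sec:model}

The states form a set $S=\{1,\dots,m\}$ with $m\geq2$, and the outcomes form a convex subset $X$ of a real vector space. Acts are maps from $S$ to $X$. We write $\Delta(Y)$ for the probability vectors on a finite set $Y$. The individuals are $N=\{1,\dots,n\}$, where $n\geq2$, and agent $0$ is society. A \textit{coalition} is a subset of $N$.

Throughout, every agent $i\in N\cup\{0\}$ has a Bewley preference $(u_i,P_i)$. Here $u_i$ is a nonconstant affine function on $X$, the belief set $P_i\subseteq\Delta(S)$ is nonempty, compact, and convex, and
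\[
f\succsim_i g\iff \sum_{s\in S}p(s)\bigl[u_i(f(s))-u_i(g(s))\bigr]\geq0\quad\text{for all }p\in P_i .
\]
A \textit{combination} is an element $(p_1,\dots,p_n)$ of $\prod_{i\in N}P_i$. We write $\dim P_i$ for the affine dimension of $P_i$. The linear span $L_i$ of $P_i$ in $\R^S$ has dimension $\dim P_i+1$.

Let $V$ be the space of affine functions on $X$ modulo constants, and regard each $u_i$ as a nonzero vector in $V$. Two agents have \textit{the same taste} if their vectors are positive multiples of each other, and \textit{opposite tastes} if they are negative multiples. For a coalition $T$, let
\[
E_T=\spn\{u_i: i\in T\},\qquad \rank T=\dim E_T .
\]
For $q\in\R^S$ and $v\in V$, let $q\otimes v=(q(s)v)_{s\in S}\in V^S$. This is the state-dependent utility function with belief $q$ and taste $v$. Also let $L_i\otimes u_i=\{q\otimes u_i:q\in L_i\}$.

A profile satisfies \textit{c-diversity} if $\rank N=n$. It satisfies \textit{c-minimal agreement} if there are two outcomes that all individuals rank strictly and in the same way. Neither is assumed unless we say so.

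\section{Preference Aggregation}\label{sec:main}

\subsection{Arbitrary Profiles}

We consider two requirements, each imposed on all pairs of acts.

\begin{axiom}[Pareto]
Whenever every individual weakly prefers $f$ to $g$, so does society.
\end{axiom}

\begin{axiom}[Pareto{\pstar}]
Whenever no individual weakly prefers $f$ to $g$, neither does society.
\end{axiom}

Theorem 1 of \citet{kn2025} states that, under c-diversity, Pareto{\pstar} holds if and only if $u_0=\sum_i a_iu_i$ for some nonzero $a\in\R^n_+$ and one of the following is true:
\begin{enumerate}
\item[(a)] there is $p\in P_0$ such that $P_i=\{p\}$ whenever $a_i>0$;
\item[(b)] exactly one individual $i$ has $a_i>0$, and $P_i\subseteq P_0$.
\end{enumerate}

To treat arbitrary profiles, define the \textit{surplus} of a coalition by
\[
e(T)=|T|-\dim\Bigl(L_0\otimes u_0+\sum_{i\in T}L_i\otimes u_i\Bigr).
\]
It compares the size of $T$ with the number of directions in which evaluations can vary. The dimension of a sum of subspaces is submodular, so $e$ is supermodular and its maximizers are closed under intersection. Let $N^\ast$ be the smallest maximizer.

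\begin{theorem}\label{thm:all}
For every profile of Bewley preferences, the following are equivalent:
\begin{enumerate}
\item[(i)] Pareto{\pstar} holds;
\item[(ii)] for every combination there are $\alpha\in\Delta(N)$, $t\geq0$, and $p_0\in P_0$ such that
\begin{equation}\label{eq:main}
\sum_{i\in N}\alpha_i\,p_i\otimes u_i=t\,p_0\otimes u_0
\end{equation}
and $\alpha_i=0$ for all $i\notin N^\ast$.
\end{enumerate}
\end{theorem}

The coalition $N^\ast$ depends on the belief sets only through their spans. Individuals outside it cannot help society to satisfy Pareto{\pstar}, however the weights vary with the combination. Summing \eqref{eq:main} over states gives
\begin{equation}\label{eq:taste}
\sum_{i\in N}\alpha_iu_i=t\,u_0 .
\end{equation}
When $t>0$, this is utilitarian aggregation of tastes in the sense of \citet{harsanyi1955}. The case $t=0$ describes individuals whose evaluations cancel. It cannot occur under c-minimal agreement or c-diversity.

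Under c-diversity, \eqref{eq:taste} fixes the weights $a_i=\alpha_i/t$, and \eqref{eq:main} says that $p_i=p_0$ whenever $a_i>0$. This can be arranged for all combinations exactly when (a) or (b) holds, which recovers the theorem of \citet{kn2025}. Without c-diversity the weights may move with the combination, as they do in Section \ref{sec:example}.

\subsection{Attainable Social Tastes}

We next ask which social tastes are compatible with Pareto{\pstar} when individuals perceive a given amount of ambiguity. Shrinking an individual belief set or enlarging the social one preserves the axiom. We therefore bound individual ambiguity from below and social ambiguity from above. Let $\mathbf 1[\cdot]$ denote the indicator function.

\begin{theorem}\label{thm:poss}
Fix $u_0,u_1,\dots,u_n$ and $k,k_0\in\{1,\dots,m\}$. The following are equivalent:
\begin{enumerate}
\item[(i)] Pareto{\pstar} holds for some belief sets with $\dim P_0\leq k_0-1$ and $\dim P_i\geq k-1$ for all $i\in N$;
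\item[(ii)] there are a nonempty coalition $T$, weights $a\in\R^T_{++}$, and $t\geq0$ such that $\sum_{i\in T}a_iu_i=tu_0$ and, for every proper subspace $F$ of $E_T$,
\begin{equation}\label{eq:count}
\bigl|\{i\in T:u_i\notin F\}\bigr|+k_0\,\mathbf 1[tu_0\notin F]>k\,(\rank T-\dim F).
\end{equation}
\end{enumerate}
If (ii) holds with $t>0$, the belief sets in (i) can be chosen so that Pareto also holds, and so that $f\succ_0g$ whenever all individuals weakly prefer $f$ to $g$ and some member of $T$ does so strictly.
\end{theorem}

The members of $T$ must be able to reconcile whichever priors they invoke. Each dimension of taste outside $F$ produces at least $k$ linear constraints, and each member whose taste lies outside $F$ supplies one adjustable weight. Society supplies up to $k_0$ more by adjusting its own prior. Inequality \eqref{eq:count} asks that weights outnumber constraints. The theorem shows that this count is also sufficient, although the weights must be nonnegative and the priors must be probabilities.

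For tastes in general position, the condition is a single inequality.

\begin{corollary}\label{cor:gen}
Assume c-minimal agreement. Let $r=\rank N\geq2$, let $u_0=\sum_{i\in N}a_iu_i$ with all $a_i>0$, and suppose that any $r$ of the vectors $u_0,u_1,\dots,u_n$ are linearly independent. Then statement (i) of Theorem \ref{thm:poss} holds if and only if
\[
n>kr-\min\{k,k_0\}.
\]
In that case one can take $T=N$, so that no individual is ignored.
\end{corollary}

A compromise first becomes possible at $n=k(r-1)+1$. Each further individual allows society to give up one dimension of ambiguity, until at $n=kr$ it can hold a single prior.

\subsection{Tastes That Force Dictatorship}

Let $C$ be the set of individuals who have the same taste as society. We call the social preference \textit{dictatorial} if $C\neq\emptyset$ and
\begin{equation}\label{eq:dict}
P_0\cap\conv\{p_i:i\in C\}\neq\emptyset\quad\text{for every combination.}
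\end{equation}
When individual tastes are pairwise different, this is case (b) above. In general, society adopts one taste and applies to its holders the belief aggregation rule of Theorem 2 of \citet{kn2025}.

We say that the tastes satisfy \textit{$k$-diversity} if
\begin{equation}\label{eq:div}
|T|\leq k\,(\rank T-1)
\end{equation}
for every coalition $T$ that contains at least two different tastes and at most $k$ holders of any one taste. This rules out opposite tastes, since two opposite tastes form a coalition of rank one.

\begin{theorem}\label{thm:dict}
Fix $u_1,\dots,u_n$ and $k\in\{1,\dots,m\}$. The following are equivalent:
\begin{enumerate}
\item[(i)] the tastes satisfy $k$-diversity;
\item[(ii)] for all belief sets with $\dim P_i\geq k-1$ for each $i\in N$, and for every social preference, Pareto{\pstar} holds if and only if the social preference is dictatorial.
\end{enumerate}
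Moreover, suppose that $k$-diversity fails and no two individuals have opposite tastes. Then, for some such belief sets, Pareto and Pareto{\pstar} are both satisfied by a social preference whose taste is that of no individual.
\end{theorem}

For $k\geq2$, c-diversity implies $k$-diversity, because $r\leq k(r-1)$ when $r\geq2$. So if nobody has a single prior, Theorem \ref{thm:dict} obtains the conclusion of \citet{kn2025} from a weaker hypothesis, and \textbf{no further weakening of the hypothesis on tastes is possible.} The committee of Section \ref{sec:example} exceeds the bound \eqref{eq:div} for $k=2$ by exactly one member.

Greater ambiguity widens the domain of the impossibility. Suppose that all individual belief sets have full dimension, so that $k=m$. If $n\leq m$, then $m$-diversity holds for all tastes that contain no opposite pair. If outcomes are lotteries over $\ell\geq3$ prizes, $n\geq\ell-1$, and any $\ell-1$ tastes are linearly independent, then $m$-diversity holds if and only if $n\leq m(\ell-2)$. Together with Corollary \ref{cor:gen}, this gives the numbers in the Introduction.

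\subsection{Beliefs That Force Dictatorship}

We now fix beliefs and let tastes vary.

\begin{theorem}\label{thm:belief}
Suppose that $X$ is not contained in a line, and fix $P_1,\dots,P_n$. The following are equivalent:
\begin{enumerate}
\item[(i)] for all individual tastes and every social preference, Pareto{\pstar} implies that society has the same taste as some individual;
\item[(ii)] for every partition of $N$ into nonempty coalitions $A$ and $B$, there is a combination with $\conv\{p_i:i\in A\}\cap\conv\{p_i:i\in B\}=\emptyset$.
\end{enumerate}
\end{theorem}

For single priors, (ii) is affine independence, a hypothesis familiar from \citet{mongin1995,mongin1998}. With multiple priors it is far easier to meet, because the combination may depend on the partition. It holds for any number of individuals if some hyperplane has priors of every individual strictly on both sides. In other words, one bet on which everybody reserves judgment is enough.

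\begin{corollary}\label{cor:common}
Suppose that all individuals have the same nonsingleton belief set $P$. For arbitrary tastes, Pareto{\pstar} holds if and only if society has the same taste as some individual and $P\subseteq P_0$.
\end{corollary}

\section{Discussion}\label{sec:dis}

\subsection{Individuals with a Single Prior}

Our weakening of c-diversity uses a lower bound on ambiguity, and this cannot be avoided. If single priors are allowed, c-diversity is necessary for the dichotomy (a)--(b) to hold on all belief profiles.

To see this, suppose that $\sum_{i\in T}\lambda_iu_i=0$, where $T\neq\emptyset$ and all $\lambda_i\neq0$. Choose $a\in\R^T_{++}$ with $u_0=\sum_{i\in T}a_iu_i\neq0$. Let $p_0$ be uniform, and let $c\in\R^S$ be a small nonzero vector whose coordinates sum to zero. Give society the single prior $p_0$, each $i\in T$ the single prior $p_i=p_0+(\lambda_i/a_i)c$, and everyone else a single prior other than $p_0$. Then $\sum_{i\in T}a_i\,p_i\otimes u_i=p_0\otimes u_0$, so Pareto{\pstar} holds. Yet no $P_i$ is contained in $P_0$, so both (a) and (b) fail.

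\subsection{Limits to Further Simplification}

Two questions remain. Can the quantifier over combinations in Theorem \ref{thm:all} be replaced by an easily tested condition? Can Theorem \ref{thm:poss} be extended to a different bound $k_i$ for each individual? We give no such conditions, and the next result shows that none can be tested in polynomial time unless $\mathrm P=\mathrm{NP}$. Here the states are listed explicitly, tastes are rational vectors, and any given belief set is the convex hull of a list of rational priors.

\begin{proposition}\label{prop:hard}
\begin{enumerate}
\item[(1)] Deciding whether a given profile satisfies Pareto{\pstar} is coNP-hard, even if all agents have the same taste.
\item[(2)] Statement (i) of Theorem \ref{thm:poss} can be decided in polynomial time.
\item[(3)] With individual bounds $\dim P_i\geq k_i-1$, the same problem is NP-hard. This is so even under c-minimal agreement, with $m=k_0=3$ and $k_i=1$ for all but one individual.
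\end{enumerate}
\end{proposition}

\section*{APPENDIX}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{subsection}{0}

Once the tastes are given, we replace $V$ by the finite-dimensional span of $u_0,\dots,u_n$. A \textit{solution} for a combination is a triple $(\alpha,t,p_0)\in\Delta(N)\times\R_+\times P_0$ satisfying \eqref{eq:main}. Its \textit{support} is $\{i:\alpha_i>0\}$. By \eqref{eq:taste}, $t$ is bounded. Hence, for any coalition $M$, the combinations that have a solution supported in $M$ form a closed set.

\subsection{Proof of Theorem \ref{thm:all}}

For acts $f$ and $g$, define a linear functional on $V^S$ by
\[
H_{f,g}(z)=\sum_{s\in S}\bigl[z_s(f(s))-z_s(g(s))\bigr].
\]
Then $f\succsim_ig$ if and only if $H_{f,g}(p\otimes u_i)\geq0$ for all $p\in P_i$.

\begin{lemma}\label{lem:sep}
Pareto{\pstar} holds if and only if every combination has a solution.
\end{lemma}

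\begin{proof}
Suppose that every combination has a solution and that $f\not\succsim_ig$ for all $i\in N$. Choose $p_i\in P_i$ with $H_{f,g}(p_i\otimes u_i)<0$. A solution for this combination gives $tH_{f,g}(p_0\otimes u_0)<0$, so $f\not\succsim_0g$.

Conversely, suppose that some combination has no solution. The polytope $\conv\{p_i\otimes u_i:i\in N\}$ is then disjoint from the closed convex cone $\{t\,p_0\otimes u_0:t\geq0,\ p_0\in P_0\}$. So some linear functional $H$ is negative on the polytope and nonnegative on the cone.

The functionals $v\mapsto v(x)-v(y)$, for $x,y\in X$, form a convex symmetric subset of the dual of $V$. They span the dual, since only constant functions are annihilated by all of them. Hence they contain a neighborhood of zero. Applying this state by state, we find acts $f,g$ such that $H_{f,g}$ is a positive multiple of $H$. Then $f\succsim_0g$ and $f\not\succsim_ig$ for all $i\in N$, contrary to Pareto{\pstar}.
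\end{proof}

For a subspace $Z$ of $V^S$, write $W_Z(T)=Z+\sum_{i\in T}L_i\otimes u_i$. Call a combination \textit{$Z$-generic} if, for every coalition $T$, it maximizes
\[
\dim\bigl(Z+\spn\{p_i\otimes u_i:i\in T\}\bigr)
\]
among all combinations. For a fixed $T$, the maximizers form an open set. They are also dense: a minor that is nonzero at one maximizer is a nonzero polynomial along the segment joining it to any other combination. Hence the $Z$-generic combinations are open and dense in $\prod_iP_i$. Call a combination \textit{generic} if it is $Z$-generic for both $Z=\{0\}$ and $Z=L_0\otimes u_0$. These are open and dense as well.

\begin{lemma}\label{lem:gen}
Suppose that a $Z$-generic combination satisfies $\sum_{i\in T}\alpha_i\,p_i\otimes u_i\in Z$, with $\alpha_i\neq0$ for all $i\in T$. Then, for every $T'\subsetneq T$,
\[
\dim W_Z(T)-\dim W_Z(T')<|T\setminus T'| .
\]
\end{lemma}

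\begin{proof}
Let $Y=Z+\spn\{p_i\otimes u_i:i\in T\}$. By the assumed relation, omitting any one index $j\in T$ does not change $Y$. If some $p_j'\in P_j$ had $p_j'\otimes u_j\notin Y$, replacing $p_j$ by $p_j'$ would increase $\dim Y$, contrary to genericity. Hence $L_j\otimes u_j\subseteq Y$ for all $j\in T$, and so $Y=W_Z(T)$.

Now pick $j\in T\setminus T'$. The space $W_Z(T)$ is spanned by $W_Z(T')$ and the $|T\setminus T'|-1$ vectors $p_i\otimes u_i$ with $i\in T\setminus(T'\cup\{j\})$.
\end{proof}

Statement (ii) of the theorem implies (i) by Lemma \ref{lem:sep}. Assume (i), and let $T$ be the support of a solution for a generic combination. Lemma \ref{lem:gen} with $Z=L_0\otimes u_0$ gives $e(T)>e(T')$ for all $T'\subsetneq T$. If $T\not\subseteq N^\ast$, supermodularity gives
\[
e(T\cup N^\ast)\geq e(N^\ast)+e(T)-e(T\cap N^\ast)>e(N^\ast),
\]
which is impossible. So every generic combination has a solution supported in $N^\ast$. By density and closedness, every combination has one. \qed

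\subsection{Proofs of Theorem \ref{thm:poss} and Corollary \ref{cor:gen}}

\begin{lemma}\label{lem:count}
Suppose that $\dim P_i\geq k-1$ for all $i\in N$. Let $(\alpha,t,p_0)$ be a solution with support $T$ for a generic combination. For every subspace $F$ of $V$ that does not contain $E_T$,
\[
\bigl|\{i\in T:u_i\notin F\}\bigr|+(\dim L_0)\,\mathbf 1[tu_0\notin F]>k\,\dim\bigl((E_T+F)/F\bigr).
\]
\end{lemma}

\begin{proof}
Let $Z=L_0\otimes u_0$ if $t>0$, and $Z=\{0\}$ if $t=0$. Let $T'=\{i\in T:u_i\in F\}$, a proper subset of $T$. Let $\pi:V^S\to(V/F)^S$ be the quotient map. Then $\pi W_Z(T')=\pi Z$, and this space has dimension $(\dim L_0)\mathbf 1[tu_0\notin F]$.

Choose members of $T$ whose tastes give a basis of $(E_T+F)/F$. Their spaces $\pi(L_i\otimes u_i)$ form a direct sum, and each has dimension at least $k$. So $\dim\pi W_Z(T)\geq k\dim((E_T+F)/F)$. By Lemma \ref{lem:gen},
\[
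|T\setminus T'|>\dim W_Z(T)-\dim W_Z(T')\geq\dim\pi W_Z(T)-\dim\pi Z .
\]
The claim follows.
\end{proof}

Lemmas \ref{lem:sep} and \ref{lem:count}, with \eqref{eq:taste} and $\dim L_0\leq k_0$, show that (i) implies (ii).

For the converse we use the base packing theorem \citep{edmonds1965}, in the following form. \textit{A finite family of vectors in a finite-dimensional space $E$ contains $k$ disjoint bases of $E$ if and only if, for every subspace $F$, at least $k(\dim E-\dim F)$ members of the family lie outside $F$.}

\begin{lemma}\label{lem:span}
Let $(w_j)_{j\in J}$ be a finite family in a finite-dimensional space $E\neq\{0\}$, with $\sum_jw_j=0$. Suppose that, for every proper subspace $F$, more than $k(\dim E-\dim F)$ members lie outside $F$. Then there are $r_j\in\R^k_{++}$ such that the vectors $r_j\otimes w_j$ span $E^k$ and sum to zero.
\end{lemma}

\begin{proof}
Fix $j\in J$. By base packing, $J\setminus\{j\}$ contains $k$ disjoint bases. If we let $q_l$ be the $b$th unit vector of $\R^k$ for each $l$ in the $b$th basis, then the vectors $q_l\otimes w_l$ with $l\neq j$ span $E^k$. Thus this spanning property holds for all $q\in(\R^k)^J$ outside the zero set of a nonzero polynomial. Choose $q$ for which it holds for every $j$ simultaneously.

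For each $j$, some linear dependence among the vectors $q_l\otimes w_l$ has a nonzero $j$th coefficient. A suitable linear combination of these dependences gives $\sum_j\beta_j\,q_j\otimes w_j=0$ with all $\beta_j\neq0$. Put
\[
r_j=(1,\dots,1)+\varepsilon\beta_jq_j .
\]
Since $\sum_jw_j=0$, we have $\sum_jr_j\otimes w_j=0$ for every $\varepsilon$. The vectors $\beta_jq_j\otimes w_j$ span $E^k$, so they have a nonzero minor of order $k\dim E$. This is the leading coefficient of the corresponding minor of the vectors $r_j\otimes w_j$, viewed as a polynomial in $\varepsilon$. For all small $\varepsilon>0$, that minor is nonzero and every $r_j$ is strictly positive.
\end{proof}

Assume (ii). Put $E=E_T$ and $w_i=a_iu_i$ for $i\in T$. If $t=0$, let $J=T$. If $t>0$, let $J$ consist of $T$ and $k_0$ new indices $j$, each with $w_j=-(t/k_0)u_0$. By \eqref{eq:count}, Lemma \ref{lem:span} applies.

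Identify $\R^k$ with the vectors in $\R^S$ supported on the first $k$ states, and let $\Delta_k$ be the corresponding face of $\Delta(S)$. Write $r_j=\mu_j\bar p_j$, where $\mu_j>0$ and $\bar p_j$ is in the relative interior of $\Delta_k$. Then $\sum_j\mu_j\,\bar p_j\otimes w_j=0$, and some $B\subseteq J$ indexes a basis of $E^k$ among the vectors $\bar p_j\otimes w_j$.

Move the priors $\bar p_i$, $i\in T$, slightly within $\Delta_k$, and keep the coefficients outside $B$ fixed. The vectors indexed by $B$ remain a basis. So the coefficients on $B$ that preserve the relation are uniquely determined and continuous, and they remain positive.

Accordingly, for $i\in T$, let $P_i$ be a sufficiently small closed ball around $\bar p_i$ in $\Delta_k$. For the other individuals, let $P_i=\Delta(S)$. Let $P_0=\conv\{\bar p_j:j\in J\setminus T\}$ if $t>0$, and let $P_0$ be any singleton if $t=0$. The dimension bounds hold. For any combination, moving the terms indexed by $J\setminus T$ to the right side of the relation and normalizing gives a solution with support exactly $T$. By Lemma \ref{lem:sep}, Pareto{\pstar} holds.

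Now let $t>0$. The solutions just constructed have a positive coefficient on the right side of \eqref{eq:main}. Let $Q$ be the set of social priors occurring in them, and replace $P_0$ by the closed convex hull of $Q$. This preserves Pareto{\pstar} and the bound on $\dim P_0$. If $f\succsim_ig$ for all $i\in N$, then \eqref{eq:main} gives $H_{f,g}(p_0\otimes u_0)\geq0$ for all $p_0\in Q$, so $f\succsim_0g$. If also $f\succ_ig$ for some $i\in T$, take a combination with $H_{f,g}(p_i\otimes u_i)>0$. Its solution has $H_{f,g}(p_0\otimes u_0)>0$, so $f\succ_0g$. \qed

\begin{proof}[Proof of Corollary \ref{cor:gen}]
Suppose that Theorem \ref{thm:poss}(ii) holds. By c-minimal agreement $t>0$, so $u_0\in E_T$. General position then gives $\rank T=r$. Taking $F=\spn\{u_0\}$ and $F=\{0\}$ in \eqref{eq:count} yields $n>k(r-1)$ and $n+k_0>kr$.

Conversely, assume these two inequalities, and take $T=N$ and $t=1$. A subspace $F$ of dimension $d<r$ contains at most $d$ of $u_0,\dots,u_n$. If $u_0\in F$, the left side of \eqref{eq:count} is at least $n-(d-1)>k(r-1)-(d-1)\geq k(r-d)$. Otherwise it is at least $n-d+k_0>kr-d\geq k(r-d)$.
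\end{proof}

\subsection{Proof of Theorem \ref{thm:dict}}

For $i\in C$, write $u_i=c_iu_0$ with $c_i>0$. A solution supported in $C$ amounts to $\sum_{i\in C}\alpha_ic_ip_i=tp_0$. Thus the social preference is dictatorial exactly when every combination has a solution supported in $C$. In particular, dictatorial preferences always satisfy Pareto{\pstar}.

\medskip
\noindent\textit{(i) implies (ii).} Assume $k$-diversity and Pareto{\pstar}. Let $T$ be the support of a solution for a generic combination. By density and closedness, it suffices to show that $T\subseteq C$.

Let $T_1=\{i\in T:u_i\notin\spn\{u_0\}\}$, and suppose that $T_1\neq\emptyset$. Put $R=E_T+\spn\{u_0\}$ and $d=\dim R-1\geq1$. The distinct tastes in $T_1$ span $R/\spn\{u_0\}$, and by \eqref{eq:taste} they are linearly dependent in this quotient. So $T_1$ contains at least $d+1$ distinct tastes.

Call a taste \textit{heavy} if more than $k$ members of $T_1$ hold it. Form $T_2\subseteq T_1$ by keeping exactly $k$ holders of each heavy taste and all holders of the other tastes. Let $F$ be the span of $u_0$ and the heavy tastes. There are at least $\dim F-1$ heavy tastes.

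If $F=R$, there are at least $d$ heavy tastes and at least $d+1$ tastes in all, so $|T_2|>kd$. If $F\neq R$, then $T_2$ has at least $k(\dim F-1)$ members with tastes in $F$. It also contains every member of $T$ whose taste is outside $F$. As $u_0\in F$, Lemma \ref{lem:count} shows that there are more than $k(\dim R-\dim F)$ of these. Again $|T_2|>kd$.

Since $\rank T_2\leq d+1$, the coalition $T_2$ violates \eqref{eq:div}. Hence $T_1=\emptyset$. The members of $T$ thus have tastes proportional to $u_0$. No two are opposite, so all the factors of proportionality have the same sign. By \eqref{eq:taste} and $t\geq0$, they are positive. Therefore $T\subseteq C$.

\medskip
\noindent\textit{(ii) implies (i), and the last assertion.} First suppose that two individuals have opposite tastes, say $u_2=-u_1$ after rescaling. Let $u_0=u_1$, and let
\begin{gather*}
P_0=\{p:p(1)=0\},\qquad P_2=\{p:p(1)\geq1-\varepsilon\},\\
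P_i=\{p:p(s)\geq1/(2m)\text{ for all }s\}\quad(i\in N\setminus\{2\}),
\end{gather*}
where $0<\varepsilon<1/(2m+1)$. All individual belief sets have dimension $m-1$. Given a combination, let $\lambda=p_1(1)/p_2(1)$. The vector $p_1-\lambda p_2$ vanishes in state $1$. In every other state it is at least $1/(2m)-\varepsilon/(1-\varepsilon)>0$. So it equals $tp_0$ for some $t>0$ and $p_0\in P_0$, and
\[
p_1\otimes u_1+\lambda\,p_2\otimes u_2=t\,p_0\otimes u_0 .
\]
Hence Pareto{\pstar} holds. But \eqref{eq:dict} fails, because every individual prior gives state $1$ positive probability.

Now suppose that no tastes are opposite and $k$-diversity fails. Let $T$ be an inclusion-minimal coalition witnessing the failure, and let $r=\rank T$. Then $r\geq2$ and $|T|>k(r-1)$. Every $T'\subsetneq T$ satisfies
\begin{equation}\label{eq:small}
|T'|\leq k\rank T' .
\end{equation}
If $T'$ contains at most one taste, this is the limit of $k$ holders. Otherwise it follows from minimality.

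The vectors $\sum_{i\in T}a_iu_i$ with $a\in\R^T_{++}$ form an open subset of $E_T$. Choose $u_0$ among them, outside the finitely many proper subspaces of $E_T$ that are spanned by individual tastes. Then $u_0$ is nonzero and proportional to no individual taste.

We check \eqref{eq:count} with $t=1$ and $k_0=k$. Let $F\subsetneq E_T$ have dimension $d$, and let $T'=\{i\in T:u_i\in F\}$. If $u_0\in F$, the choice of $u_0$ gives $\rank T'\leq d-1$. By \eqref{eq:small},
\[
|T\setminus T'|>k(r-1)-k(d-1)=k(r-d).
\]
If $u_0\notin F$, then $|T\setminus T'|+k>k(r-1)-kd+k=k(r-d)$. Theorem \ref{thm:poss} now supplies belief sets under which Pareto and Pareto{\pstar} hold, while $C=\emptyset$. \qed

\subsection{Proofs of Theorem \ref{thm:belief} and Corollary \ref{cor:common}}

Given the tastes, choose a linear functional $\varphi$ on $V$ such that $\varphi(u_0)=0$ and $\varphi(u_i)\neq0$ whenever $u_i\notin\spn\{u_0\}$. Let $A_+$ and $A_-$ be the sets of individuals with $\varphi(u_i)>0$ and $\varphi(u_i)<0$. Applying $\varphi$ to \eqref{eq:main} in each state gives
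\[
\sum_{i\in A_+}\alpha_i\varphi(u_i)\,p_i=\sum_{i\in A_-}\alpha_i|\varphi(u_i)|\,p_i .
\]
The two sides have the same total mass. If that mass is positive, the convex hulls of $\{p_i:i\in A_+\}$ and $\{p_i:i\in A_-\}$ meet. So if these hulls are disjoint, every solution is supported on individuals with tastes proportional to $u_0$. By \eqref{eq:taste}, at least one of them belongs to $C$.

Assume (ii) and Pareto{\pstar}. If $A_+$ or $A_-$ is empty, the hulls are disjoint for any combination. Otherwise, apply (ii) to $A_+$ and its complement. In either case Lemma \ref{lem:sep} and the preceding paragraph give $C\neq\emptyset$.

Conversely, suppose that (ii) fails for the partition $(A,B)$. As $X$ is not contained in a line, there are linearly independent tastes $u$ and $u'$. Give $u$ to the members of $A$ and $u'$ to those of $B$. Let $u_0=u+u'$ and $P_0=\Delta(S)$. For every combination there are $\gamma\in\Delta(A)$, $\gamma'\in\Delta(B)$, and $p_0$ with $\sum_A\gamma_ip_i=\sum_B\gamma_i'p_i=p_0$. Then
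\[
\sum_{i\in A}\gamma_i\,p_i\otimes u_i+\sum_{i\in B}\gamma'_i\,p_i\otimes u_i=p_0\otimes u_0 .
\]
So Pareto{\pstar} holds, and (i) fails. \qed

\begin{proof}[Proof of Corollary \ref{cor:common}]
Sufficiency is immediate, since $f\succsim_0g$ then implies $f\succsim_ig$ for $i\in C$. Assume Pareto{\pstar}, and take distinct $p,q\in P$. Give $p$ to the members of $A_+\cup C$ and $q$ to all other individuals. By the argument above, a solution for this combination is supported on individuals whose tastes are the same as or opposite to society's. Therefore $C\neq\emptyset$, and
\begin{equation}\label{eq:pq}
ap=bq+tp_0
\end{equation}
for some $p_0\in P_0$ and $b,t\geq0$ with $a=b+t>0$.

Suppose that $P\not\subseteq P_0$. By separation, some $h\in\R^S$ has $\max_{p'\in P}h\cdot p'>\max_{p'\in P_0}h\cdot p'$. After a small perturbation, we may assume that $h$ is nonconstant on $P$. Take $p$ to maximize $h$ on $P$ and $q$ to minimize it. Then $h\cdot p$ exceeds both $h\cdot q$ and $h\cdot p_0$, which contradicts \eqref{eq:pq}.
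\end{proof}

\subsection{Proof of Proposition \ref{prop:hard}}

Let $\delta_s$ be the prior concentrated on state $s$.

\medskip
\noindent\textit{Part (1).} We reduce from 3-SAT. Take a formula in the variables $1,\dots,m-1$, and let $\bar p$ be uniform on $S$. Represent variable $j$ by the prior $\bar p+(\delta_j-\delta_m)/m$, and its negation by $\bar p-(\delta_j-\delta_m)/m$. For each clause, introduce an individual whose belief set is the convex hull of the priors representing its literals. Give all agents the same taste, and let $P_0=\{\bar p\}$.

By Lemma \ref{lem:sep}, Pareto{\pstar} fails exactly when $\bar p\notin\conv\{p_1,\dots,p_n\}$ for some combination. By separation, this means that there is $h\in\R^S$ such that every clause has a literal whose prior $p$ satisfies $h\cdot(p-\bar p)>0$. Reading the sign of $h_j-h_m$ as the truth value of variable $j$, we see that such an $h$ exists exactly when the formula is satisfiable.

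\medskip
\noindent\textit{Part (2).} Let $J_0$ index the vectors $u_1,\dots,u_n$ and $k_0$ copies of $-u_0$. Call a nonempty $J\subseteq J_0$ \textit{good} if its vectors have a linear dependence with all coefficients positive and, for every $j\in J$, the family $J\setminus\{j\}$ contains $k$ disjoint bases of the span of $J$. A good set that contains one copy of $-u_0$ stays good when the other copies are added. So, by base packing, Theorem \ref{thm:poss}(ii) holds exactly when a good set exists.

Let $\sigma(J)$ be the largest size of a union of $k$ linearly independent subfamilies of $J$. By the matroid union theorem, $\sigma$ is a matroid rank function, it is computable in polynomial time, and
\[
\sigma(J)=\min_{B\subseteq J}\bigl(|J\setminus B|+k\rank B\bigr)
\]
\citep[Chapter 42]{schrijver2003}. Start from $J=J_0$. Repeatedly delete an index $j$ if $\sigma(J\setminus\{j\})<\sigma(J)$, or if $j$ has coefficient zero in every nonnegative dependence within $J$. The second test is a linear program.

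No member of a good set is ever deleted, since within that set it lies both in a circuit of $\sigma$ and in a positive dependence. Suppose that the process stops at $J\neq\emptyset$. Adding up nonnegative dependences gives one with all coefficients positive. The minimum above is attained only at $B=J$, since any $j$ outside a minimizer would be deleted. Hence $\sigma(J\setminus\{j\})=\sigma(J)=k\rank J$ for all $j\in J$, and $J$ is good.

\medskip
\noindent\textit{Part (3).} We reduce from graph 3-coloring, using the gadget of \citet{peeters1996}. Let $G$ be a graph with at least two vertices. For every pair $y,z$ of its vertices, add new vertices $b_1,b_2,c_1,c_2$, the triangles $yb_1b_2$ and $c_1zc_2$, and the edges $yc_1$, $b_1z$, and $b_2c_2$. Call the result $G'$. Every 3-coloring of $G$ extends to $G'$. Up to renaming colors, $(y,z)$ is colored $(1,1)$ or $(1,2)$, and we color $(b_1,b_2,c_1,c_2)$ by $(2,3,3,2)$ or $(3,2,3,1)$, respectively.

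Let $D$ be the edge set of $G'$, and let $X=\R^D\times\R$. Introduce an individual for each vertex $y$ of $G'$, one for each edge $d$, and one more individual $\ast$. Writing $\chi$ for indicator vectors in $\R^D$, give the agents the linear tastes
\[
u_y=(\chi_{\{d\,:\,y\in d\}},1),\qquad u_d=(\chi_{\{d\}},1),\qquad u_\ast=(-\chi_D,1),\qquad u_0=(0,1).
\]
The last coordinate ensures c-minimal agreement. Let $m=k_0=k_\ast=3$, and let all other $k_i$ equal $1$. We may assume that $P_0=\Delta(S)$ and that all individuals other than $\ast$ have single priors. A solution must have $\alpha_\ast>0$, since otherwise all weights vanish. So, by Lemma \ref{lem:sep}, Pareto{\pstar} holds exactly when, for each $p\in P_\ast$, there are nonnegative weights with
\begin{equation}\label{eq:edge}
\alpha_yp_y+\alpha_zp_z+\alpha_dp_d=p\quad\text{for every edge }d=yz .
\end{equation}
Given a 3-coloring of $G'$, let $p_y=\delta_s$ where $s$ is the color of $y$, and let $p_d=\delta_s$ where $s$ is the color missing from the ends of $d$. Then \eqref{eq:edge} is solvable for all $p\in P_\ast=\Delta(S)$.

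Conversely, suppose that \eqref{eq:edge} is solvable on a set $P_\ast$ of dimension two. As $P_\ast$ spans $\R^3$, each triple $(p_y,p_z,p_d)$ is a basis, and $\alpha_y$ is the coordinate of $p$ along $p_y$. The coordinate functionals obtained from different edges at $y$ agree on $P_\ast$, so they are one functional $\varphi_y$. Thus $\varphi_y(p_y)=1$, and $\varphi_y(p_z)=0$ whenever $y$ and $z$ are adjacent. In particular, the priors of any triangle form a basis, and its functionals form the dual basis.

In the gadget for $y,z$, let $M$ be the change-of-basis matrix between $(p_y,p_{b_1},p_{b_2})$ and $(p_{c_1},p_z,p_{c_2})$. The three connecting edges show that both $M$ and $M^{-1}$ have zero diagonal. Hence
\[
M_{12}M_{21}=M_{13}M_{31}=M_{23}M_{32}=0,\qquad M_{12}M_{23}M_{31}+M_{13}M_{21}M_{32}\neq0 .
\]
So $M$ has exactly one nonzero entry in each row and column, and the two triples consist of the same priors. It follows that either $p_y=p_z$ or $\varphi_y(p_z)=\varphi_z(p_y)=0$. The distinct priors at the vertices of $G$ are therefore linearly independent, and there are at most three of them. Adjacent vertices have different priors, so $G$ is 3-colorable. \qed

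\end{document}
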